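# The compatible second order families of special Lagrangian 3-folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bryant asked which pointwise conditions on the second fundamental form are compatible with the special Lagrangian equation in $\mathbb C^3$. He treated the cubics with nontrivial stabilizer and the ruled case, and left the generic case open. We classify all compatible conditions, with no symmetry hypothesis. Bryant's $\mathbb Z_2$ condition belongs to a two-parameter family of compatible conditions, almost all with generically trivial stabilizer, and we integrate all of them. Apart from these and Bryant's, there are no nontrivial compatible conditions. In particular, the ruled condition is the only compatible single equation.

## 1. Introduction

Let $V=\mathbb R^3$. Let $H_k$ be the space of traceless symmetric $k$-linear forms on $V$, identified with the harmonic polynomials of degree $k$. The *fundamental cubic* of a special Lagrangian (SL) 3-fold in $\mathbb C^3$ is $C=\langle \mathrm{II}(\cdot,\cdot),J\cdot\rangle$. In an oriented orthonormal frame it is an element of the 7-dimensional space $H_3$.

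A *condition* is a smooth $\mathrm{SO}(3)$-invariant submanifold $Z\subset H_3$. Its *members* are the germs of SL 3-folds whose cubic takes values in $Z$.

The *$k$-jet* of a framed SL germ is $(C,\nabla C,\dots,\nabla^kC)$ at the base point. It is *admissible* if the cubic lies in $Z$ to order $k$. That is, $C\in Z$ at the base point, and for each local defining function $\psi$ of $Z$ the derivatives of $\psi(C)$ of order $\le k$ vanish there.

**Definition.** $Z$ is *compatible* if every admissible jet is the jet of a member.

This says that there are no hidden integrability conditions. Bryant [B, §1] points to involutivity as the precise meaning of compatibility. Analytic involutive conditions are compatible in our sense, by the Cartan–Kähler theorem.

### Previous results

By [B, Proposition 1], the stabilizer of a nonzero cubic is trivial or is one of $\mathrm{SO}(2),A_4,S_3,\mathbb Z_3,\mathbb Z_2$. Write $Z_\Gamma$ for the stratum with stabilizer $\Gamma$, and put
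$$Z_{\rm ruled}=\{C:\ C(u,u,\cdot)=0,\ C(u,\cdot,\cdot)\ne0\text{ for some }u\in V\}.$$
Bryant shows that $Z_{A_4}$ has no members. He shows that the following five systems are involutive or of Frobenius type, hence compatible, and he identifies their members [B, §§3.2–3.7].

| Condition | Dimension | Members | They depend on |
|---|---|---|---|
| $Z_{\mathrm{SO}(2)}$ | 3 | Harvey–Lawson examples | constants |
| $Z_{S_3}$ | 4 | austere SL 3-folds | 4 functions of one variable |
| $Z_{\mathbb Z_3}$ | 5 | deformations of cones | 2 functions of one variable |
| $Z_{\mathbb Z_2}$ | 5 | Lawlor–Harvey–Joyce examples [J1] | constants |
| $Z_{\rm ruled}$ | 6 | ruled SL 3-folds | 6 functions of one variable |

He leaves the generic case for later work. He also remarks that he could not find a second involutive single equation with six characteristic points. The later classifications known to me keep a symmetry or ruling hypothesis and change the ambient space. See Ionel [I] and Dillen–Scharlach–Schoels–Vrancken [DSSV] for dimension four, Bell [Be] for $\mathbb{CP}^3$, and Lotay [L] for $S^6$.

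### New results

For $\lambda_1>\lambda_2>\lambda_3$ put $\Pi_k=\prod_{l\ne k}(\lambda_k-\lambda_l)$ and $\varepsilon_k=\operatorname{sign}\Pi_k$. For $c\in\mathbb R^3\setminus\{0\}$ put
$$C_{c,\lambda}=\sum_l\frac{c_l}{\sqrt{|\Pi_l|}}\sum_{k\ne l}\frac{3x_k^2x_l-x_l^3}{\lambda_l-\lambda_k},\qquad 
Z_c=\mathrm{SO}(3)\cdot\{C_{c,\lambda}:\lambda_1>\lambda_2>\lambda_3\}.\tag{1}$$
The cone $Z_c$ depends only on the ray through $c$. The *models* are the smooth loci of the semialgebraic sets
$$\{0\},\quad Z_{\mathrm{SO}(2)},\quad Z_{S_3},\quad Z_{\mathbb Z_3},\quad Z_c\ (c\in S^2),\quad Z_{\rm ruled},\quad H_3 .$$

**Theorem A.** *Every model is compatible. Conversely, if $Z$ is compatible, then near each point of a dense open subset, $Z$ coincides with a model. The converse needs only the following weaker hypothesis.*

**(H)** *For each $C\in Z$ there is a nonempty open set of admissible values of $\nabla C$, over each of which the members realize a nonempty open set of the admissible values of $\nabla^2C$.*

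**Corollary.** *A compatible hypersurface in $H_3$ lies in the closure of $Z_{\rm ruled}$. So the second involutive equation that Bryant looked for does not exist.*

**Theorem B.** *For every $c\neq0$, the set $Z_c$ is an immersed 5-manifold, and the following hold.*

*(a) Let $f$ be a real polynomial of degree $\le3$. Let $\lambda_1(s_1)>\lambda_2(s_2)>\lambda_3(s_3)$ solve*
$$\lambda_k''=2\varepsilon_kf'(\lambda_k),\qquad \tfrac14(\lambda_k')^2+c_k^2=\varepsilon_kf(\lambda_k)\tag{2}$$
*on a box. Put $\omega_k=\sqrt{|\Pi_k|}\,ds_k$. Then $\sum\omega_k^2$ and $C_{c,\lambda}(\omega_1,\omega_2,\omega_3)$ are the metric and cubic of an SL immersion.*

*(b) Every SL 3-fold whose cubic takes values in $Z_c$ is locally congruent to one of these, on a dense open set.*

*(c) If $Z_c$ and $Z_{\tilde c}$ share an open subset, then $(c_1^2:c_2^2:c_3^2)$ and $(\tilde c_1^2:\tilde c_2^2:\tilde c_3^2)$ agree up to reversal of order. The $Z_c$ with exactly one $c_k\neq 0$ cover $Z_{\mathbb Z_2}$. For all other $c$, a generic point of $Z_c$ has trivial stabilizer.*

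*(d) Every cubic whose Ricci tensor has simple eigenvalues lies in some $Z_c$.*

Theorem B extends Bryant's $\mathbb Z_2$ classification [B, Theorem 4] to a family of conditions that fill a dense subset of $H_3$. The explicit immersions (8) used to prove (a) are, up to normalization, those that Joyce obtained from three commuting ODEs [J2, Theorem 7.1]. What is new is their characterization by the second fundamental form, and the completeness of the list in Theorem A. The compatibility of Bryant's models is quoted from [B].

An incompatible condition can still have some members. We do not classify those.

## 2. Preliminaries

### 2.1 Binary forms

Let $\mathcal A=\bigoplus\mathcal A_k=\mathrm{Sym}(V)/(e_1^2+e_2^2+e_3^2)$, so that $H_k=\mathcal A_k^*$. Define contraction by $(\iota_PE)(Q)=E(PQ)$.

Parametrize the null conic of $V\otimes\mathbb C$ by $t\in\mathbb P^1$. Restriction to the conic identifies $\mathcal A_k\otimes\mathbb C$ with the binary forms of degree $2k$, written as polynomials of degree $\le 2k$ in $t$. We complexify without comment, and we choose $t$ so that the zeros under discussion are finite. We use these standard facts.

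* Conjugation acts on the conic without fixed points. A conjugation-invariant effective divisor therefore has even degree, and is the divisor of a product of real vectors. The zeros of $u\in V$ are the two null lines orthogonal to $u$.
* $\sum_ie_i(t)e_i(t')$ is a nonzero multiple of $(t-t')^2$.
* $\mathfrak{so}(3,\mathbb C)$ is the space of polynomials $a$ of degree $\le2$, acting on $\mathcal A_k$ by $a\cdot N=aN'-ka'N$.

We also use classical apolarity [IK, §1.3]. The quotient by two coprime binary sextics is Gorenstein with socle in degree 10. This gives the following statement.

**(Ap)** If $W\subset\mathcal A_3$ is spanned by two coprime forms, then $W\mathcal A_3=\mathcal A_6$, and $(W\mathcal A_2)^\perp$ is spanned by one $E\in H_5$. Contraction with $E$ gives isomorphisms $V\to(W\mathcal A_1)^\perp$ and $\mathcal A_2\to W^\perp$.

Conversely, every real $E\in H_5$ for which $P\mapsto\iota_PE$ is injective on $\mathcal A_2$ arises in this way. Indeed, by Sylvester's theorem its apolar ideal is generated by two coprime binary forms whose degrees add up to 12. Injectivity excludes degrees $\le4$. Degrees $(5,7)$ would give an invariant divisor of odd degree.

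For $0\ne G\in\mathcal A_d$ with $1\le d\le3$, let $\mathcal O_G=\mathbb C[t]/(G)$. It is a product of local *blocks*, one for each zero of $G$. Both $(G\mathcal A_{3-d})^\perp\subset H_3$ and $(G\mathcal A_{4-d})^\perp\subset H_4$ are identified with $\mathcal O_G^*$. Then $\iota_X$ is the transpose of multiplication by $X(t)$.

**Lemma 1.** *Let $b$ be a bilinear form on $\mathcal O_G^*$.*

*(i) If $b$ is symmetric and $\sum_ib(\iota_{e_i}D,\iota_{e_i}D)=0$ for all $D$, then $b$ is block diagonal.*

*(ii) If $b$ is skew, $b(\iota_XD,\iota_YD)=0$ for all $D,X,Y$, and the zeros of $G$ have multiplicity $\le2$, then $b=0$.*

*Proof.* View $b$ as an element of $\mathbb C[t,t']/(G(t),G(t'))$. Polarizing in $D$ gives $(t-t')^2b=0$ in case (i). With $X=t$ and $Y=1$, it gives $(t-t')b=0$ in case (ii). The element $t-t'$ is invertible on the off-diagonal blocks, so these blocks of $b$ vanish.

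In case (ii), the diagonal block at a simple zero vanishes by skewness. At a double zero it is a multiple of $t-t'$, and $(t-t')^2\neq0$ there, so it also vanishes. ∎

### 2.2 Structure equations

Let $C_X$ be the symmetric endomorphism given by $\iota_XC$, and write $C_i=C_{e_i}$. The Gauss and Codazzi equations [B, §2.3] give
$$R(X,Y)=[C_X,C_Y],\qquad D:=\nabla C\in H_4,\qquad \mathrm{Ric}=-\rho,\quad\text{where }\rho_{ij}=\operatorname{tr}(C_iC_j).$$
The Ricci identity is $\nabla^2_{X,Y}C-\nabla^2_{Y,X}C=R(X,Y)\cdot C$. It yields Simons' identity $\sum_i\nabla^2_{e_i,e_i}C=S(C)$, where
$$S(C)_X=\sum_i[[C_i,C_X],C_i]-C_{\rho X}.\tag{3}$$
Differentiating $q=\sum_{i,j}|[C_i,C_j]|^2+|\rho|^2$, and using $|R|^2=4|\mathrm{Ric}|^2-\mathrm{scal}^2$ in dimension three, we get
$$S=-\tfrac14\operatorname{grad}q,\qquad q=5|\rho|^2-|C|^4,\qquad \langle S(C),C\rangle=-q(C)<0\quad(C\ne0).\tag{4}$$
In particular $S(C)\notin\mathfrak{so}(3)\cdot C$ when $C\neq 0$.

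### 2.3 Jets

Over a given $(k-1)$-jet, the values of $\nabla^kC$ attained by SL germs form an affine space under $H_{k+3}$. Indeed, the difference of two values is symmetric and traceless by the Codazzi and Ricci identities. Conversely, write a germ as the graph of $d\varphi$ over its tangent plane, with $\varphi=O(|x|^3)$ and $\Delta\varphi=\det\operatorname{Hess}\varphi$. By Cauchy–Kovalevskaya we can add any harmonic term of degree $k+3$ to the Taylor series of $\varphi$ without changing the lower terms.

For $C\in Z$ put
$$T=T_CZ,\qquad W=T^\perp\subset\mathcal A_3,\qquad \mathfrak g_k=(W\mathcal A_k)^\perp\subset H_{k+3}.$$
The admissible values of $D$ form $\mathfrak g_1$. The admissible $k$-jets over a given $(k-1)$-jet, if there are any, form an affine space under $\mathfrak g_k$.

For a local section $N$ of $W$ and $\eta,\eta'\in T$, let $\mathrm{II}_N(\eta,\eta')=-\eta'(\partial_\eta N)$. This is the second fundamental form of $Z$. It is symmetric, and tensorial in $N$.

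**Lemma 2.** *Assume (H). Then $S(C)\in T$, and for each $D\in\mathfrak g_1$ there is $E_D\in H_5$ with*
$$\mathrm{II}_N(\iota_XD,\iota_YD)=E_D(NXY)\qquad(N\in W,\ X,Y\in V).\tag{5}$$
*In particular,*
$$\textstyle\sum_i\mathrm{II}_N(\iota_{e_i}D,\iota_{e_i}D)=0.\tag{6}$$

*Proof.* On the frame bundle of a member, $(\nabla_YC)(N)=0$. Differentiating horizontally gives
$$(\nabla^2_{X,Y}C)(N)=-(\iota_YD)(\partial_{\iota_XD}N).\tag{7}$$
Fix $C$. Read both sides as forms in $(N,X,Y)$, modulo the forms $E(NXY)$ with $E\in H_5$. By the Ricci identity the left side then depends only on $C$. The right side is homogeneous quadratic in $D$. They agree on an open subset of $\mathfrak g_1$, so both vanish identically. This gives (5). Taking traces in $X,Y$ gives (6) and $S(C)(N)=0$. ∎

## 3. Proof of Theorem B

### 3.1 Existence

Prescribe $\lambda_1(0)>\lambda_2(0)>\lambda_3(0)$, the derivatives $\lambda_k'(0)$, and the coefficient $\mu$ of $x^3$ in $f$. The second equation in (2) then determines $f$ by interpolation. The first determines $\lambda_k(s_k)$ and preserves the second.

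Suppose first that $\mu>0$ and that all $\lambda_k'(0)\ne0$. Then $\varepsilon_kf(\lambda_k)>0$ near $s=0$, so $f$ has roots $a_j$ with $\lambda_1>a_1>\lambda_2>a_2>\lambda_3>a_3$. Put
$$r_j=\frac{\prod_k(\lambda_k-a_j)}{f'(a_j)}>0,\qquad z_j=\sqrt{r_j}\,\exp\Big(i\sum_k\int\frac{c_k\,ds_k}{\lambda_k-a_j}\Big).\tag{8}$$
Then $\partial_kz_j=w_kz_j/(\lambda_k-a_j)$, where $w_k=\frac12\lambda_k'+ic_k$ and $|w_k|^2=\varepsilon_kf(\lambda_k)$. We have the partial fraction expansion
$$\frac{\prod_k(x-\lambda_k)}{f(x)}=\frac1\mu-\sum_j\frac{r_j}{x-a_j}.$$
Evaluating it and its derivative at the $\lambda_k$ gives
$$\sum_j\frac{r_j}{(\lambda_k-a_j)(\lambda_l-a_j)}=\delta_{kl}\frac{\Pi_k}{f(\lambda_k)}.$$
So the vectors $\partial_kz$ are Hermitian orthogonal, with squared lengths $|\Pi_k|$. Hence $z$ is a Lagrangian immersion with the stated metric. Its phase is constant, because
$$\partial_k\arg\det(\partial z)=\operatorname{Im}\frac{w_k'}{w_k}+c_k\frac{f'(\lambda_k)}{f(\lambda_k)}=0.$$
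After multiplication by a unit constant, $z$ is therefore SL. For $k\ne l$,
$$\partial_k\partial_lz=\frac{w_l\,\partial_kz-w_k\,\partial_lz}{\lambda_l-\lambda_k}.$$
The orthonormal components of the cubic are thus
$$h_{123}=0,\qquad h_{kkl}=\frac{c_l}{\sqrt{|\Pi_l|}\,(\lambda_l-\lambda_k)}\quad(k\ne l).$$
Together with tracelessness, this is (1).

For general initial data, the Gauss and Codazzi equations at $s=0$ are analytic equations in $(\lambda(0),\lambda'(0),\mu)$. They hold on an open subset of this connected parameter domain, so they always hold. Any point of the box can serve as origin. The Bonnet theorem [B, §2.3.1] says that these equations suffice for an SL immersion of a simply connected manifold. This proves (a).

### 3.2 A linear equation

Call $y\in\mathcal A_2$ *regular* if $y=\sum\lambda_ke_k^2$ in some oriented orthonormal frame, with $\lambda_1>\lambda_2>\lambda_3$. The $\lambda_k$ are defined up to a common additive constant. Near a regular point choose this frame continuously, and let $\Phi_c(y)$ be the cubic $C_{c,\lambda}$ in that frame. The map $\Phi_c$ is infinitesimally equivariant, and it is linear in $c$.

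**Lemma 3.** *At a regular point, the infinitesimally equivariant germs $\Phi:\mathcal A_2\to H_3\otimes\mathbb C$ satisfying*
$$d\Phi_y(P)=\iota_PE(y)\quad\text{for all }P\in\mathcal A_2,\text{ with some }E(y)\in H_5\otimes\mathbb C,\tag{9}$$
*are exactly the $\Phi_c$ with $c\in\mathbb C^3$. For real $c\ne0$, the map $\Phi_c$ is an immersion.*

*Proof.* **The $\Phi_c$ satisfy (9).** It suffices to take $c$ real. On a 3-fold from §3.1, let $e_k$ be dual to $\omega_k$. Put $y=\sum\lambda_ke_k^2$ and $v=\operatorname{grad}\sum\lambda_k=\sum v_ke_k$. For $k\ne l$ we have $\nabla_{e_l}e_k=v_ke_l/(2(\lambda_k-\lambda_l))$. It follows that
$$\nabla_Xy=vX,\qquad\text{and hence}\qquad\iota_XD=d\Phi_c(vX).\tag{10}$$
(The first equation is the familiar one for Benenti tensors in separation of variables.) At the base point $v$ is arbitrary. The tensor $d\Phi_c(vX)(Y_1,Y_2,Y_3)$ is symmetric in $v,X$. By Codazzi it is symmetric in $X,Y_1,Y_2,Y_3$. So it lies in $H_5$.

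**Uniqueness.** Let $\Phi$ satisfy (9), and write $C=\Phi(y)=(h_{ijk})$ in the eigenframe of $y$. Let $\Omega_{ij}=x_i\partial_j-x_j\partial_i$. Since $\Omega_{ij}y=2(\lambda_j-\lambda_i)e_ie_j$, equivariance gives
$$\Omega_{ij}C=\mathrm{const}\cdot(\lambda_j-\lambda_i)\,\partial_i\partial_jE,\tag{11}$$
with a universal nonzero constant. For $\{i,j,k\}=\{1,2,3\}$ put
$$F_k=\frac{\partial_k\Omega_{ij}C}{6(\lambda_j-\lambda_i)}
=\frac{h_{123}(x_i^2-x_j^2)+(h_{jjk}-h_{iik})x_ix_j+h_{kkj}x_ix_k-h_{kki}x_jx_k}{\lambda_j-\lambda_i}.$$
By (11),
$$F_1=F_2=F_3.\tag{12}$$
Compare $F_k$ with $F_i$. The coefficient of $x_i^2$ gives $h_{123}=0$. The coefficient of $x_ix_k$ gives $(\lambda_j-\lambda_k)h_{kkj}=(\lambda_j-\lambda_i)h_{iij}$. Thus (12) implies $C=C_{c,\lambda}$ for some $c$.

A harmonic quintic whose mixed second derivatives all vanish is zero. So (11) determines $E$ linearly from $C$, and (9) is a linear ODE for $\Phi$ along each curve. Since $\Phi=\Phi_c$ at one point, the germs agree.

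**Immersion.** A regular $y$ has four simple zeros $t_j$ on the conic. For $\sigma\in\mathbb C^4$ define
$$\Psi_\sigma(y)(N)=\sum_j\sigma_j\operatorname{Res}_{t_j}\frac{N\,dt}{y^2}\qquad(N\in\mathcal A_3).$$
This is equivariant, because the variation of $N/y^2$ under $a$ is $(aN/y^2)'$. It satisfies (9), with $E(M)=-2\sum_j\sigma_j\operatorname{Res}_{t_j}M\,dt/y^3$. Testing on $N=y(t-t_3)(t-t_4)$ and its analogues shows that $\Psi_\sigma=0$ exactly when all $\sigma_j$ are equal. The $\Psi_\sigma$ thus form a 3-dimensional space. So for $c\neq0$ we have $\Phi_c=\Psi_\sigma$, with the $\sigma_j$ not all equal.

Suppose $\iota_PE=0$ for some real $P\ne0$. Choose a polynomial $U$ of degree $\le11$ with $U\equiv\sigma_jP \bmod (t-t_j)^3$ for each $j$. The finite residues of $UN\,dt/y^3$ sum to zero whenever $\deg N\le6$. Considering the residue at infinity gives $\deg U\le4$.

The Wronskian $U'P-UP'$ now has degree $\le6$ and four double zeros, so it vanishes. Hence $U=\sigma_0P$ for a constant $\sigma_0$. Some $\sigma_j$ differs from $\sigma_0$, so $P$ vanishes to order at least 3 at $t_j$. Being real, it does so at the conjugate point too. This is impossible for a quartic. ∎

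### 3.3 Compatibility, and part (b)

Consider an embedded piece of $Z_c$ parametrized by $\Phi_c$. By Lemma 3 and (Ap),
$$\mathfrak g_1=\iota_VE,\qquad\mathfrak g_2=\mathbb RE,\qquad\mathfrak g_k=0\quad(k\ge3).$$
By (10), the examples of §3.1 have $D=\iota_vE$ with $v$ arbitrary. So they realize every admissible 1-jet.

Changing $\mu$ by $\delta$ changes $\lambda_k''(0)$ by $2\delta|\Pi_k|$. At the base point this changes $\nabla v$ by $2\delta\,\mathrm{Id}$, and so changes $\nabla^2C$ by $2\delta E$. The examples therefore realize every admissible 2-jet. An admissible jet of higher order is determined by its 2-jet, so it is realized too. This proves compatibility.

Now let an SL 3-fold have its cubic in $Z_c$. By Baire's theorem, every nonempty open subset of its frame bundle contains a smaller one that maps into a single embedded piece. There all its jets agree with those of an example from §3.1. Analyticity gives (b).

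### 3.4 Parts (c) and (d)

On a common open subset of $Z_c$ and $Z_{\tilde c}$, put $y=\Phi_c^{-1}$ and $\tilde y=\Phi_{\tilde c}^{-1}$. The tangent space determines $E$ up to scale, so $d\tilde y=\phi\,dy$ for a function $\phi$. Then $d\phi\wedge dy=0$, so $\phi$ is constant, and equivariance gives $\tilde y=\phi y$. The eigenframes therefore agree up to signs and reversal. Comparing coefficients in (1) proves the first assertion of (c).

By [B, Proposition 1], each cubic in $Z_{\mathbb Z_2}$ can be rotated to
$$x_1\big(3b_2x_2^2+3b_3x_3^2-(b_2+b_3)x_1^2\big),$$
with $b_2,b_3$ distinct and nonzero. Taking $\lambda_1-\lambda_k=1/b_k$ and reordering puts it in the form (1) with one nonzero $c_k$.

The only other 5-dimensional stratum with nontrivial stabilizer is $Z_{\mathbb Z_3}$. There $T\supset(u\mathcal A_2)^\perp$, where $u$ is the axis, so $W$ has a common factor. This stratum therefore shares no open set with any $Z_c$. This proves (c).

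For (d), use an eigenframe of Ric. The curvature operator is diagonal, with distinct eigenvalues $\lambda_k=\frac12\mathrm{scal}-\mathrm{Ric}_{kk}$. Summing cyclically over $(i,j,k)$, we have
$$\sum\partial_k\Omega_{ij}C=0,\qquad\sum\lambda_k\,\partial_k\Omega_{ij}C=0.$$
The first identity is immediate. The second is $\sum\big([[C_i,C_j],C_k]-C_{R(e_i,e_j)e_k}\big)=0$, which follows from the Jacobi and Bianchi identities. Together they give (12), so $C=C_{c,\lambda}$. ∎

## 4. Proof of Theorem A

The models are compatible by [B] and §3.3. For the converse, assume (H). It suffices to show that every nonempty open subset of $Z$ contains one that is open in a model. So we may shrink $Z$ freely. In particular, we assume that all ranks and multiplicities below are constant.

The cases $Z=\{0\}$ and $\dim Z=7$ are trivial. Each of $Z_{\mathrm{SO}(2)}$ and $Z_{S_3}$ is a cone over one orbit. If $Z$ lies in one of these cones, it is open in that cone, by (4) and $S(C)\in T$.

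We may therefore assume that $Z$ avoids $0$ and these two cones. Then stabilizers are finite. Moreover
$$\iota_uC\ne0\quad\text{for all }0\ne u\in V,\tag{13}$$
since a nonzero harmonic cubic in two variables lies in $Z_{S_3}$.

As $T\supset\mathfrak{so}(3)\cdot C\oplus\mathbb RS(C)$, the codimension $m=\dim W$ is 1, 2 or 3. Let $G\in\mathcal A_d$ be the greatest common divisor of $W$, and write $W=GW'$. If $m\ge2$, then $d\le2$. The next four subsections cover all pairs $(m,d)$.

### 4.1 If $m=1$, the condition is the ruled one

Let $N=\prod_{i=1}^r(t-t_i)^{k_i}$ span $W\otimes\mathbb C$, and put $N_i=N/(t-t_i)$. Then $T\cong\mathfrak g_1\cong\mathcal O_N^*$, and $N_i$ is a nonzero element of the $i$-th block of $\mathcal O_N$. By definition,
$$\mathrm{II}_N=\sum_ik_i\,dt_i\otimes N_i.$$
Symmetry shows that each $dt_i$ is a combination of the $N_j$. By (6) and Lemma 1(i), $dt_i=b_iN_i$ on $T$ for some scalar $b_i$.

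Equivariance gives $dt_i(a\cdot C)=-a(t_i)$. Hence $b_i\ne0$, and $C(a\cdot N_i)=0$ whenever $a(t_i)=0$. Also $C(a\cdot N)=0$ for every $a$, since $a\cdot C\in T$.

Put $s=t-t_i$. Apply $a=1$ and $a=s$ to $N$, and apply $a=s$ and $a=s^2$ to $N_i$. We find that $C$ annihilates
$$N_i+sN_i',\qquad s^2N_i'-2N,\qquad sN_i'-3N_i,\qquad s^2N_i'-6N.$$
So $C$ annihilates $N,N_1,\dots,N_r$. These span all sextics divisible by $\prod(t-t_i)^{k_i-1}$.

By reality there are three patterns of multiplicities.

* $(1,1,1,1,1,1)$ gives $C=0$.
* $(2,2,1,1)$ gives $C\perp u\mathcal A_2$ for a real $u\neq0$, contradicting (13).
* $(3,3)$ gives $C\perp u^2\mathcal A_1$, that is, $C(u,u,\cdot)=0$.

Thus $Z\subset Z_{\rm ruled}$, and both have dimension 6.

### 4.2 The cases $m=3$ and $(m,d)=(2,2)$ do not occur

We first compute $\mathfrak g_1$. If $d=2$, then $W'$ contains two coprime quadratics, so $W\mathcal A_1=G\mathcal A_2$.

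If $m=3$ and $d\le1$, the kernel of the surjection $W'\otimes\mathcal O_{\mathbb P^1}\to\mathcal O(6-2d)$ splits as $\mathcal O(-n_1)\oplus\mathcal O(-n_2)$. Here $1\le n_1\le n_2$ and $n_1+n_2=6-2d$.

If $n_1<n_2$, the syzygy of least degree is unique up to scale. In a real basis of $W'$, its nonzero components then have conjugation-invariant divisors, so $n_1$ is even. Thus $(n_1,n_2)$ is $(3,3)$ or $(2,4)$ when $d=0$, and is $(2,2)$ when $d=1$. Since $\dim (W\otimes\mathcal A_1)=9=\dim\mathcal A_4$, we have $\dim\mathfrak g_1=\sum_i\max(0,3-n_i)$.

Let $T_0$ be the span of all $\iota_XD$ with $D\in\mathfrak g_1$. We have shown that one of the following holds.

* $d=0$, $\dim\mathfrak g_1\le1$ and $\dim T_0\le3$.
* $d\in\{1,2\}$, $\mathfrak g_1=(G\mathcal A_{4-d})^\perp$, and $T_0=(G\mathcal A_{3-d})^\perp$ has dimension $2d$.

Let $N$ be a local section of $T_0^\perp$, and let $\beta$ be the 1-form $\beta(\eta)=\eta(N)$ on $Z$. On members $(\nabla_YC)(N)=0$, so (7) holds for this $N$ as well. The trace and the skew part of its left side depend only on $C$. Its right side is quadratic in $D$. As in Lemma 2, we conclude that
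$$S(C)\in T_0,\qquad R(X,Y)\cdot C\in T_0,\qquad d\beta(\iota_XD,\iota_YD)=0\quad(D\in\mathfrak g_1).$$
The last equation gives $d\beta|_{T_0}=0$. This is immediate when $\dim\mathfrak g_1\le1$, and follows from Lemma 1(ii) otherwise. So $T_0$ is an invariant integrable distribution.

Restricting to an orbit shows that $\mathfrak k=\{A\in\mathfrak{so}(3):A\cdot C\in T_0\}$ is a subalgebra. It contains every $R(X,Y)$. If $\dim\mathfrak k\le1$, all the $R(X,Y)$ kill a common vector $u\ne0$. Then $|\iota_uC|^2=-\mathrm{Ric}(u,u)=0$, contradicting (13).

Since $\mathfrak{so}(3)$ has no 2-dimensional subalgebra, $\mathfrak k=\mathfrak{so}(3)$. With $S(C)\in T_0$ this gives $\dim T_0\ge4$, so $d=2$.

Now $C$ annihilates
$$a\cdot(GX)=aXG'+G(aX'-3a'X)$$
for all quadratics $a,X$. The part skew in $a,X$ is $4G(aX'-a'X)$, and these elements span $G\mathcal A_1$. So $C\in\mathcal O_G^*$, and $C$ annihilates the ideal generated by $G'$. If $G$ has simple zeros, then $C=0$. Otherwise $G$ is a multiple of some $u^2$, and $\iota_uC=0$. Both contradict (13).

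### 4.3 If $(m,d)=(2,1)$, the condition is $Z_{\mathbb Z_3}$

Here $G=u$ is a unit vector that depends smoothly and equivariantly on $C$. Choose a smooth null vector $\xi\perp u$ with $\langle\xi,\bar\xi\rangle=1$. All inner products are extended complex bilinearly. Let $p$ be the point of the conic given by $\xi$, so that $\xi^k\in H_k$ is evaluation at $p$. Then $\xi^3,\bar\xi^3\in T$ and $\xi^4,\bar\xi^4\in\mathfrak g_1$.

Put $\varpi=\langle\xi,du\rangle$ and $\nu=\varpi(\xi^3)$. We have $d\xi\equiv-\varpi u \bmod \xi$, so $\varpi$ is a nonzero multiple of $dp$. For $M\in W'$,
$$\mathrm{II}_{uM}(\eta,\xi^3)=-M(p)\,\varpi(\eta).\tag{14}$$
Choose a smooth basis $M_1,M_2$ of $W'\otimes\mathbb C$ with $M_1(p)=0\ne M_2(p)$.

Fix $D\in\mathfrak g_1$, and put
$$\kappa(X)=\varpi(\iota_XD),\qquad \chi(X,Y)=\kappa(X)\langle\xi,Y\rangle+\kappa(Y)\langle\xi,X\rangle.$$
Polarizing (5) between $D$ and $\xi^4$ gives an $E\in H_5$ with $M(p)\chi(X,Y)=E(uMXY)$ for all $M\in W'$. Hence $\chi$ is traceless, and $M_2(p)\chi(M_1)=M_1(p)\chi(M_2)=0$.

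Tracelessness means $\kappa(\xi)=0$. So $\chi$ is $\kappa(u)$ times differentiation along the conic at $p$, plus a multiple of evaluation at $p$. We obtain
$$\varpi(\iota_\xi D)=0,\qquad M_1'(p)\,\varpi(\iota_uD)=0\qquad(D\in\mathfrak g_1).\tag{15}$$
Taking $D=\bar\xi^4$ gives $\varpi(\bar\xi^3)=0$.

**Step 1: $\nu=0$.** Suppose that $\nu\ne0$ on an open set.

Let $k\ge2$ be the order of $N_1=uM_1$ at $p$. By (14) and symmetry, $\mathrm{II}_{N_1}(\xi^3,\cdot)=0$. This means that $\partial_{\xi^3}N_1\in W$. Since $\nu\neq0$, this element has order exactly $k-1$ at $p$. Nonzero elements of $W$ have order $1$ or $k$ there, so $k=2$. Thus $M_1'(p)\ne0$.

By (15), on every member the vector field $u$ satisfies
$$\langle\nabla_uu,\xi\rangle=\langle\nabla_\xi u,\xi\rangle=0.$$
So $u$ is geodesic, and $\nabla u$ preserves the line $\mathbb C\xi$. This line is parallel along $u$. The Riccati equation
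$$\nabla_u(\nabla u)+(\nabla u)^2+R(\cdot,u)u=0$$
then gives $\mathrm{Ric}(\xi,\xi)=\langle R(\xi,u)u,\xi\rangle=0$.

Every $C\in Z$ occurs on a member. So $\langle\iota_\xi C,\iota_\xi C\rangle=0$ identically on our open set. Differentiating this identity along $\bar\xi^3$ gives
$$C(\xi,\bar\xi,\bar\xi)=0.$$
Differentiating the new identity along $\bar\xi^3$ and along $\xi^3$ gives, respectively,
$$\bar\nu\,C(\xi,\bar\xi,u)=0,\qquad\nu\,C(u,\bar\xi,\bar\xi)=0.$$
These three equations, their conjugates, and the trace relation $C(u,u,\cdot)=-2C(\xi,\bar\xi,\cdot)$ give $\iota_uC=0$. This contradicts (13).

**Step 2: reduction to an algebraic statement.** Fix a value $u=e_1$. Let $A_1,A_2,A_3$ generate the rotations about the coordinate axes. Decompose $H_3=V_0\oplus V_1\oplus V_2\oplus V_3$, where $A_1$ acts on $V_k$ with weight $k$. The plane $V_3$ is spanned by the real and imaginary parts of $\xi^3$. By Step 1 and $\varpi(\bar\xi^3)=0$, the form $du$ vanishes on $V_3$.

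The fibre of the submersion $u$ is 3-dimensional, and its tangent spaces contain the fixed plane $V_3$. Locally it is therefore the product of an open subset of $V_3$ with a curve $\Sigma\subset V_0\oplus V_1\oplus V_2$. If $\Sigma\subset V_0$, the cubics of $Z$ are $\mathbb Z_3$-invariant, and we are done.

Otherwise choose $B=B_0+B_1+B_2\in\Sigma$ with $A_1B\ne0$. Then $A_1B$ spans $T_B\Sigma$. So at the points $C=B+\eta$ of the fibre, with $\eta\in V_3$, we have $T=V_3+\mathfrak{so}(3)\cdot C$. Since $S(C)\in T$,
$$S(C),\ A_1C,\ A_2C,\ A_3C\ \text{ are linearly dependent modulo }V_3.\tag{16}$$
This is a polynomial condition on $\eta$, so it holds for all $\eta\in V_3$. We derive a contradiction from it.

**Step 3: $B_1=0$.** Suppose $B_1\ne0$, and fix $0\ne\eta\in V_3$. By equivariance $S(\eta)\in\mathbb R\eta$. The vectors $A_2\eta,A_3\eta$ span $V_2$. Apply (16) to $B+s\eta$, rescale the four vectors, and let $s\to\infty$. We find that $dS_\eta(B)$ and $A_1B$ are dependent modulo $V_2+V_3$. Since $A_1B_1$ is nonzero and orthogonal to $B_1$, it follows that $\langle dS_\eta(B),B_1\rangle=0$.

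The reflection $x_1\mapsto-x_1$ commutes with $S$. It fixes $\eta$ and $B_1$, and negates $B_0$ and $B_2$. Hence $\langle dS_\eta(B_1),B_1\rangle=0$. By (4), the coefficient of $\tau^2$ in $q(\eta+\tau B_1)$ vanishes.

We now compute that coefficient. We have $\rho(\eta)=\operatorname{diag}(0,r,r)$ with $r>0$. Write $\rho(\eta+\tau B_1)=\rho(\eta)+\tau\rho_1+\tau^2\rho(B_1)$. Up to rotation about $u$ and scale, $B_1=x_2(4x_1^2-x_2^2-x_3^2)$, so $|\iota_uB_1|^2=\frac8{15}|B_1|^2$. By (4) the coefficient equals
$$5|\rho_1|^2+r\big(6|B_1|^2-10|\iota_uB_1|^2\big)=5|\rho_1|^2+\tfrac23r|B_1|^2>0.$$
This is a contradiction.

**Step 4: $B_0=0$.** Since $B_1=0$, the vector $u$ is an eigenvector of $C_u$ at the points $C=B+\eta$ of $Z$. So every element of $T=V_3+\mathfrak{so}(3)\cdot C$ annihilates $u^3$. Let $h=C(u,u,u)$, and let $b_2,b_3$ be the other eigenvalues of $C_u$, so that $b_2+b_3=-h$. Formula (3) gives
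$$0=S(C)(u^3)=\sum_{i=2,3}b_i(h-b_i)(h-2b_i)=-h\,(h^2+5b_2^2+5b_3^2-2b_2b_3).$$
The last factor is positive definite. So $h=0$, which means $B_0=0$.

**Step 5.** After a rotation about $u$, the cubic $B=B_2$ is a nonzero multiple of $x_1x_2x_3$. The $A_iB$ are then nonzero multiples of the three cubics $x_i(x_j^2-x_k^2)$, which are independent modulo $V_3$. These cubics and $V_3$ are orthogonal to $B$, while $S(B)$ is not, by (4). This contradicts (16) at $\eta=0$.

### 4.4 If $(m,d)=(2,0)$, the condition is some $Z_c$

Let $N_1,N_2$ be a basis of $W$, and let $E$ be as in (Ap). Choose $E$ smoothly and of unit norm, so that it is infinitesimally equivariant.

For $N\in W$, consider the symmetric form $(P,Q)\mapsto\mathrm{II}_N(\iota_PE,\iota_QE)$ on $\mathcal A_2$. By (6) it vanishes on the tensors $\sum_ive_i\otimes ve_i$, for $v\in V$. As polynomials, these are multiples of $(t-t')^2v(t)v(t')$. They span the kernel of multiplication $\mathrm{Sym}^2\mathcal A_2\to\mathcal A_4$, because a symmetric polynomial that vanishes on the diagonal is divisible by $(t-t')^2$. Hence there is $F_N\in H_4$, linear in $N$, with
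$$\mathrm{II}_N(\iota_PE,\iota_QE)=F_N(PQ).\tag{17}$$

We now use the part of (H) that concerns 2-jets. For $v$ in a nonempty open subset of $V$, there are two members with 1-jet $(C,\iota_vE)$ whose values of $\nabla^2C$ differ by $\tau E$, with $\tau\ne0$. The commutators of third covariant derivatives depend only on the 1-jet. So their values of $\nabla^3C$ differ by some $E'\in H_6$.

In normal coordinates and a radially parallel frame, the cubic has Taylor series $\sum_k\frac1{k!}\nabla^k_{X,\dots,X}C$. Substitute the two series into a defining function $\psi$ of $Z$ with $d\psi_C=N$, and subtract the cubic terms. Since $\operatorname{Hess}\psi|_T=-\mathrm{II}_N$, we get
$$\tfrac16E'(NX^3)=\tfrac\tau2\,\mathrm{II}_N(\iota_{vX}E,\iota_{X^2}E)=\tfrac\tau2F_N(vX^3).$$
Cubes span $\mathcal A_3$. Evaluating $E'(N_1N_2)$ in two ways therefore gives
$$F_{N_1}(vN_2)=F_{N_2}(vN_1).$$
By linearity this holds for all $v$.

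As $N_1,N_2$ are coprime, the kernel of $W\otimes\mathcal A_4\to\mathcal A_7$ consists of the elements $N_1\otimes vN_2-N_2\otimes vN_1$. So there is $F\in H_7$ with $F_N=\iota_NF$ for all $N\in W$.

Define an equivariant $\mathcal A_2$-valued coframe $\theta$ on $Z$ by $dC=\iota_\theta E$. Differentiating $E(NQ)=0$ and using (17) gives $dE(NQ)=F(N\theta Q)$. Since $(W\mathcal A_2)^\perp=\mathbb RE$, there is a 1-form $\alpha$ with
$$dE=\iota_\theta F+\alpha E.$$
In the identity $d(\iota_\theta E)=0$ the terms involving $F$ cancel, because $\mathcal A$ is commutative. What remains is
$$d\theta+\alpha\wedge\theta=0.$$
This equation determines $\alpha$, so $\alpha$ is invariant. Differentiating it gives $d\alpha\wedge\theta=0$, so $d\alpha=0$. A closed invariant 1-form vanishes on the orbits, since $\mathfrak{so}(3)=[\mathfrak{so}(3),\mathfrak{so}(3)]$. Locally, then, $\alpha=d\phi$ with $\phi$ invariant, and $e^\phi\theta=dy$ for a local diffeomorphism $y:Z\to\mathcal A_2$.

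Since $dy$ is equivariant, $dy(A\cdot C)-A\cdot y$ is constant on $Z$ for each $A\in\mathfrak{so}(3)$. As a function of $A$ it is a 1-cocycle. By Whitehead's lemma, we can add a constant to $y$ to make it equivariant. After shrinking, its values are regular.

The inverse $\Phi=y^{-1}$ satisfies $d\Phi(P)=\iota_P(e^{-\phi}E)$. By Lemma 3, $\Phi=\Phi_c$, and $c$ is real and nonzero. So $Z$ contains an open subset of the model $Z_c$. This completes the proof of Theorem A. ∎

The Corollary follows because $Z_{\rm ruled}$ is the only 6-dimensional model.
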